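\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{{\gamma}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Outer length billiards at infinity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{sect:intro}

The outer length billiard is a transformation $F$ of the exterior of an oval $\g$, that is, of a smooth closed convex plane curve of positive curvature. Its periodic orbits are the circumscribed polygons of extremal perimeter.

The map is constructed as follows, see Figure \ref{fig:def}. Orient $\g$ counterclockwise. The two tangent lines through an exterior point $x$ touch $\g$ at points $a$ and $b$, labeled so that the vectors $x-a$ and $b-x$ agree with the orientation. Take the circle that touches $\g$ externally at $b$ and is tangent to the line $ax$, say at $p$. The circle and the oval have one more common tangent line, touching the oval at $c$ and the circle at $q$. This line meets the line $xb$ at the point $y=F(x)$.

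\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick] plot[domain=0:360,samples=120,variable=\t]
  ({-0.35+1.3*cos(\t)+0.35*sin(\t)},{-0.7+0.7*sin(\t)});
\draw (0,3) ++(188:3) arc (188:352:3);
\draw (-2.060,0) -- (1.492,0);
\draw (0.890,-0.796) -- (2.392,1.190);
\draw (-1.674,-1.001) -- (-2.800,1.922);
\draw[dashed] (-1.674,-1.001) -- (0.890,-0.796) -- (-2.800,1.922);
\fill (0.890,-0.796) circle (1.3pt) node[below right] {$a$};
\fill (0,0) circle (1.3pt) node[above] {$b$};
\fill (-1.674,-1.001) circle (1.3pt) node[below left] {$c$};
\fill (1.492,0) circle (1.3pt) node[right] {$x$};
\fill (-2.060,0) circle (1.3pt) node[left] {$y$};
\fill (2.392,1.190) circle (1.3pt) node[right] {$p$};
\fill (-2.800,1.922) circle (1.3pt) node[left] {$q$};
\fill (0,3) circle (1.3pt) node[right] {$o$};
\node at (-0.3,-1.65) {$\g$};
\end{tikzpicture}
\caption{The map $F: x\mapsto y$. The dashed segments are used in Lemma \ref{lm:key}.}
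\label{fig:def}
\end{figure}

This system was introduced in \cite{AT}; see \cite{BBF,BBS,BT} for subsequent work and \cite{EC} for polygonal tables. Albers, Edwards-Costa and Tabachnikov \cite{AET} described it far from the table. Their main result, Theorem 2 of \cite{AET}, says that, up to an error of order $1/|x|$, the map $F^2$ is the time-1 map of a flow along concentric circles whose speed is twice the width of $\g$. See Theorem \ref{thm:main} below for the statement.

The only earlier proof that we know is the original one, which is prepared by eleven lemmas and two corollaries. It replaces the oval by a segment depending on $x$, compares the invariant ellipses of two such segments, changes the origin, approximates an ellipse by a circle, and analyzes a Poncelet map of this circle.

The goal of this note is to give a proof that needs none of these steps. In Section \ref{sect:gen} we show, by the triangle inequality, that the sum of the two tangent lengths from a point changes under $F$ by at most $|ac|$. In Section \ref{sect:infty} we read off from this an asymptotic formula for $F$ itself, and the theorem follows by applying the formula twice. The same inequality also gives an explicit form of Theorem 3 of \cite{AET} on periodic orbits.

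Several ingredients come from earlier work. Straightening a broken line by means of equal tangents to the auxiliary circle is used in \cite{AET,AT,BT}. For a segment, where $a=c$, our inequality becomes the invariance of confocal ellipses noted in \cite{AET}. Its closest relative is in Section 3.2 of \cite{EC}, where, for distant orbits about a polygon, the Hausdorff distance between two consecutive auxiliary ellipses is bounded by $2|ac|$. The curvature is used to locate the tangency points, as it is in \cite{AET}. Finally, composing two approximate central symmetries is the usual way to treat the outer area billiard at infinity, see \cite{ACT,Ta}. No result of these papers is assumed below.

\section{The generating function along an orbit} \label{sect:gen}

Choose an origin inside $\g$, and let $D$ be the diameter of $\g$. For an exterior point $x$, let
$$
H(x)=|xa|+|xb|
$$
be the sum of its two tangent lengths. This is the generating function of $F$ from \cite{AT}, regarded as a function of the point.

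Let us confirm that the points are always arranged as in Figure \ref{fig:def}. The common point $b$ of the oval and the circle lies on neither of the lines $ap$ and $cq$, so each of these lines has both curves on one side. The line $xb$ separates the two curves, so $x$ lies on the segment $ap$ and $y$ on the segment $cq$. Consequently the line $cq$ does not separate $x$ from $b$, and the line $ap$ does not separate $y$ from $b$. Thus $b$ is between $x$ and $y$, and the broken line $axbyc$ agrees with the orientation of $\g$ at $a$, $b$ and $c$.

\begin{lemma} \label{lm:key}
For every exterior point $x$ and $y=F(x)$, one has
$$
|H(x)-H(y)|\le |ac|.
$$
\end{lemma}

\proof
By equality of tangents to a circle, $|xb|=|xp|$ and $|yb|=|yq|$. Hence $H(x)=|ap|$ and $H(y)=|cq|$.

Let $o$ and $R$ be the center and the radius of the circle. The point $a$ lies on its tangent line at $p$, and on the same side of its tangent line at $q$ as the circle. That is,
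$$
(a-o)\cdot(p-o)=R^2\ge (a-o)\cdot(q-o),
$$
and since $|op|=|oq|$, this gives $|ap|\le|aq|$. Therefore
\begin{equation} \label{eq:chain}
H(x)=|ap|\le |aq|\le |ac|+|cq|=|ac|+H(y).
\end{equation}
Exchanging the roles of $(x,a,p)$ and $(y,c,q)$ gives $H(y)\le |ac|+H(x)$.
\proofend

\begin{corollary} \label{cor:rough}
For every exterior point $x$ and every $j\ge 1$, one has
$$
\big||xb|-|yb|\big|\le \frac32 D, \qquad \big||F^j(x)|-|x|\big|\le \Big(2+\frac j2\Big)D.
$$
\end{corollary}

\proof
Each application of $F$ changes $H$ by at most $D$. At any point, $H$ differs from twice either tangent length by at most $D$, and from twice the distance to the origin by at most $2D$.
\proofend

\begin{remark}
{\rm The first inequality is Lemma 4.5 of \cite{AET}. It is stated in \cite{EC}, with the proof omitted as highly technical, that $\frac32 D$ can be improved to $D$. To see this, use $|aq|\le |ay|+|yq|$ in (\ref{eq:chain}): one gets $2|xb|-D\le H(x)\le |ay|+|yb|\le 2|yb|+D$, and symmetrically.}
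\end{remark}

\section{The map and its square at infinity} \label{sect:infty}

Let $(\alpha,r)$ be polar coordinates, and let $w(\alpha)$ be the width of $\g$, the distance between its two tangent lines parallel to the direction $\alpha$. Let $\Phi$ be the time-1 map of the vector field
$$
X=-\frac{2w(\alpha)}{r}\frac{\partial}{\partial\alpha},
$$
the Hamiltonian field of the function $2r$ for the area form $r\,dr\wedge d\alpha/w(\alpha)$.

\begin{theorem}[Albers, Edwards-Costa, Tabachnikov] \label{thm:main}
For all $x$ outside $\g$,
$$
|F^2(x)-\Phi(x)|\le \frac{C}{|x|},
$$
where $C$ depends only on the diameter $D$ and the greatest curvature radius $\rho$ of $\g$.
\end{theorem}

The plan is to compute the vector $x+F(x)$. Its component orthogonal to $x$ comes from the collinearity of $x,b,y$, and its component along $x$ comes from Lemma \ref{lm:key}.

We write $O(1)$ and $O(1/r)$ for numbers or vectors bounded by $K$ and $K/r$ when $r\ge r_0$, where $K$ and $r_0$ depend only on $D$ and $\rho$.

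Let $\g(\alpha)$ be the point where the oriented tangent line has direction $\alpha$. Then $|\g(\alpha)|\le D$, and $|\g'(\alpha)|\le\rho$ because $|\g'|$ is the curvature radius. Setting $n(\alpha)=(-\sin\alpha,\cos\alpha)$, we have
$$
w(\alpha)=(\g(\alpha+\pi)-\g(\alpha))\cdot n(\alpha), \qquad X=-2w(\alpha)n(\alpha).
$$
In particular, $\g$, $w$ and $X$ are bounded Lipschitz functions of $\alpha$, with constants depending only on $D$ and $\rho$.

\begin{lemma} \label{lm:step}
If $x$ has polar coordinates $(\alpha,r)$, then
$$
x+F(x)=V(\alpha)+O(1/r), \quad\text{where}\quad V(\alpha)=\g(\alpha)+\g(\alpha+\pi)+w(\alpha)n(\alpha).
$$
\end{lemma}

\proof
Rotate the plane so that $\alpha=0$. In Cartesian coordinates, which we denote by subscripts, $x=(r,0)$ and $n(0)=(0,1)$. Since $|xb|=r+O(1)$, Corollary \ref{cor:rough} gives
$$
y-b=\frac{|yb|}{|xb|}\,(b-x)=\big(1+O(1/r)\big)(b-x),
$$
and hence
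\begin{equation} \label{eq:y}
y_1=-r+O(1), \qquad y_2=2b_2+O(1/r).
\end{equation}
Thus each of the vectors $x-a$, $x-b$, $b-y$, $c-y$ equals $(r,0)+O(1)$. Such a vector $v$ has direction $O(1/r)$, and its length satisfies $|v|-v_1=v_2^2/(|v|+v_1)=O(1/r)$.

The oriented tangents at $a,b,c$ point along $x-a$, $b-x$, $c-y$, so the estimate of directions yields
\begin{equation} \label{eq:abc}
a=\g(0)+O(1/r), \qquad b=\g(\pi)+O(1/r), \qquad c=\g(0)+O(1/r).
\end{equation}
The estimate of lengths yields
$$
H(x)=2x_1-a_1-b_1+O(1/r), \qquad H(y)=b_1+c_1-2y_1+O(1/r).
$$
By (\ref{eq:abc}), $|ac|=O(1/r)$, so $H(x)=H(y)+O(1/r)$ by Lemma \ref{lm:key}. Therefore
$$
x_1+y_1=a_1+b_1+O(1/r).
$$
Also by (\ref{eq:abc}), $b_2-a_2=w(0)+O(1/r)$, so (\ref{eq:y}) gives
$$
x_2+y_2=a_2+b_2+w(0)+O(1/r).
$$
Together, $x+y=a+b+w(0)n(0)+O(1/r)=V(0)+O(1/r)$.
\proofend

\paragraph{Proof of Theorem \ref{thm:main}.}
The point $y=F(x)=-x+O(1)$ has polar angle $\alpha+\pi+O(1/r)$ and radius $r+O(1)$. Apply Lemma \ref{lm:step} to $y$ and to $x$, and subtract. Since $V$ is Lipschitz,
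$$
F^2(x)-x=V(\alpha+\pi)-V(\alpha)+O(1/r)=-2w(\alpha)n(\alpha)+O(1/r)=X(x)+O(1/r).
$$
Along the trajectory of $X$ from $x$ to $\Phi(x)$, the radius is constant and the polar angle changes by at most $2D/r$. Hence the velocity is $X(x)+O(1/r)$ throughout, and
$$
\Phi(x)-x=X(x)+O(1/r).
$$
This proves the estimate for $r\ge r_0$. For $r<r_0$, we have $|\Phi(x)|=r$ and, by Corollary \ref{cor:rough}, $|F^2(x)|\le r+3D$. So the estimate holds there too, once $C\ge r_0(2r_0+3D)$.
\proofend

\subsection{An explicit bound for periodic orbits} \label{subsect:per}

Theorem 3 of \cite{AET} states that the orbits of a given period lie in a bounded region. There it is deduced from the approximation of $F^2$, but Corollary \ref{cor:rough} is enough, and the resulting bound does not involve the curvature.

\begin{theorem} \label{thm:per}
Every $k$-periodic point $x$ of $F$ satisfies $|x|\le \left(\frac54 k+2\right)D$.
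\end{theorem}

\proof
Let $\varphi_1,\dots,\varphi_k\in(0,\pi)$ be the angles under which $\g$ is seen from the points of the orbit. At the $i$th point the oriented tangent line turns through $\pi-\varphi_i$, and the total turn is a multiple of $2\pi$. Hence $\sum\varphi_i$ is a positive multiple of $\pi$, and from some point $z$ of the orbit the oval is seen under an angle of at least $\pi/k$.

The oval lies in the disc of radius $D$ about the origin, so either $|z|\le D$ or
$$
\frac{D}{|z|}\ge \sin\frac{\pi}{2k}\ge\frac1k.
$$
In both cases $|z|\le kD$. One of the points $x,z$ is reached from the other in at most $k/2$ steps, and Corollary \ref{cor:rough} gives $|x|\le kD+(2+k/4)D$.
\proofend

\end{document}
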